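\documentclass[amsmath,amssymb,preprint]{revtex4-1}
\newcommand{\br}{\mathbf{r}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Screening and self-energy of a static impurity of arbitrary strength in a 2D dipolar BEC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a static dipolar impurity in a quasi-two-dimensional dipolar condensate whose scattering length exceeds its dipolar length. Within Gross-Pitaevskii theory we derive asymptotic formulas, with proven error estimates, for any impurity strength and any tilt of the dipoles. An impurity of relative dipole moment $\beta$, dressed by $\Delta N$ atoms, acts at large distances as a dipole of moment $Q=\beta+\Delta N$. It produces a density tail proportional to $Q/r^3$. Impurities interact through $Q_iQ_j$ times the dipolar potential, and non-pairwise terms fall off at least as the sixth power of the distance. In a harmonically trapped cloud of radius $R$ we obtain the complete $1/R$ correction to the self-energy. At the trap center it is an explicit function of trap shape and tilt, multiplied by $\beta+[1-4/(3\pi)]\Delta N$. In a fixed trap the self-energy grows with atom number as $N^{1/2}$, with an explicit $N^{1/4}$ correction. These formulas explain the numerically observed effect of trap deformation for in-plane dipoles and show when it reverses. They also show that for perpendicular dipoles the self-energy depends on deformation through the perimeter of the cloud.
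\end{abstract}

\maketitle

\section{Introduction}

Condensates of magnetic atoms combine a tunable contact interaction with a long-range, anisotropic one~\cite{lahaye}. An impurity in such a gas displaces atoms that are themselves dipoles. Its dressing cloud therefore acts on distant parts of the gas, and the impurity in turn responds to the shape of the whole condensate.

For non-dipolar gases, the number of atoms in the dressing cloud follows from a thermodynamic relation~\cite{massignan}. A power-law impurity potential is known to induce a power-law interaction between impurities. This was shown perturbatively for ions~\cite{ding}, and Drescher, Salmhofer and Enss gave a local-density argument for it in Gross-Pitaevskii (GP) theory~\cite{drescher}. The picture of missing atoms as reversed dipoles is familiar from vortices in dipolar gases~\cite{mulkerin}.

Impurities in dipolar condensates have been treated at weak coupling in three dimensions (3D) and in quasi-2D~\cite{kain,ardila,volosniev}. Reference~\cite{volosniev} includes the first-order dependence of the energy on the shape of a 3D trap. The linear response of 2D dipolar condensates to static potentials is also known~\cite{bourgeois,exciton}. Strong static impurities were studied with the GP equation in 3D~\cite{shukla3d}, and in 2D by Shukla and Armstrong~\cite{source}, whose work is our starting point. Their numerical solutions, for dipoles perpendicular or parallel to the plane, show a density disturbance confined to the vicinity of the impurity and a self-energy that appears linear in $N$ at large $N$. For parallel dipoles, elongating the trap along the field lowered the self-energy. For perpendicular dipoles they found no effect of deformation. They left tilted dipoles and several impurities for future work.

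Here we determine analytically the far density, the dependence of the self-energy on $N$ and on deformation in a large cloud, and the interaction among distant impurities. We allow any tilt and make no expansion in the impurity strength. To our knowledge, these quantities had not been obtained analytically beyond weak coupling in a dipolar medium.

Section~\ref{methods} sets up the model and two variational estimates. Section~\ref{results} states and proves the results and applies them to the two geometries of Ref.~\cite{source}. Section~\ref{conclusion} gives a summary and the limitations.

\section{Methods}\label{methods}

The gas occupies the ground state of a tight transverse oscillator. We set $\hbar$, the atomic mass and the transverse oscillator length equal to one. The dipoles make an angle $\alpha$ with the normal to the plane, and $\br=(r_1,r_2)$ has $r_1$ along their projection. The $xy$ and $xz$ geometries of Ref.~\cite{source} are $\alpha=0$ and $\alpha=\pi/2$. We write $\av{\br}=(1+r^2)^{1/2}$, and use $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ product and norm. The letter $C$ denotes constants that may change from line to line.

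For ground states we may take $\psi\geq0$. With $n=\psi^2$, the GP energy is
\begin{equation}
\mathcal E_V[\psi]=\int\Big[\tfrac12|\nabla\psi|^2+(W+V)n\Big]d\br+\tfrac12(n,Un),
\end{equation}
where $W$ is the trap and $V$ is the impurity potential. The interaction $U$ multiplies Fourier components by~\cite{cai,bourgeois}
\begin{equation}
U(\bk)=g_0+s(\bk)\,e^{k^2/2}\,\mathrm{erfc}(k/\sqrt2),\qquad
s(\bk)=\frac{C_{dd}}{2}\Big(\frac{k_1^2}{k}\sin^2\alpha-k\cos^2\alpha\Big).
\end{equation}
Here $g_0=\sqrt{8\pi}\,[a+a_{dd}(3\cos^2\alpha-1)]$ and $C_{dd}=12\pi a_{dd}$, with $a$ the scattering length and $a_{dd}$ the dipolar length. As in Ref.~\cite{source}, we assume $a>a_{dd}>0$. The function
\[
w(q)=\sqrt\pi\,q\,e^{q^2}\mathrm{erfc}\,q=\frac1{\sqrt\pi}\int_{-\infty}^{\infty}\frac{q^2e^{-x^2}}{q^2+x^2}\,dx
\]
lies between 0 and 1. With $w=w(k/\sqrt2)$ we therefore have
\begin{equation}
U=c+3\sqrt{8\pi}\,a_{dd}\Big[(1-w)\cos^2\alpha+w\frac{k_1^2}{k^2}\sin^2\alpha\Big]\geq c\equiv\sqrt{8\pi}\,(a-a_{dd})>0 .
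\label{positive}
\end{equation}
The integral also shows that the $j$th derivatives of $U$ are $O(k^{-j})$. By Mikhlin's multiplier theorem, $U$ is bounded on $L^p$ for $1<p<\infty$.

The in-plane dipolar potential is
\begin{equation}
D(\br)=\frac{C_{dd}}{4\pi r^3}\Big(1-3\frac{r_1^2}{r^2}\sin^2\alpha\Big),\qquad
\int D(\by)(\cos\bk\cdot\by-1)\,d\by=s(\bk).
\label{D}
\end{equation}
Away from the origin, the kernel of $U$ is the 3D dipolar potential averaged over a Gaussian transverse separation. Call it $K$. It is even, with $|K|\leq Cr^{-2}\av{\br}^{-1}$, $|\nabla^jK|\leq Cr^{-3-j}$, and $K=D+O(r^{-4})$ at large $r$. For bounded Lipschitz $F$,
\begin{equation}
UF=g_0F+PF,\qquad PF(\br)=\int K(\by)[F(\br-\by)-F(\br)]\,d\by .
\label{P}
\end{equation}
Indeed, the symbols of the two sides can differ only by a polynomial. This polynomial grows at most logarithmically and vanishes at $k=0$, so it is zero.

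We say that $F$ has a \textit{dipolar tail} of strength $\tau(F)$ if it is even and integrable and $F=\tau(F)D+O(r^{-4})$ at large $r$. The impurity potential $V$ may be any bounded function with a dipolar tail, and we put
\[
\beta=\tau(V),\qquad v=\int V d\br .
\]
This includes $\beta D$ with a regularized core, as used in Ref.~\cite{source}, plus any bounded, even, short-range potential. Tails combine under convolution according to
\begin{equation}
\tau(F*H)=\tau(F)\int H+\tau(H)\int F .
\label{conv}
\end{equation}
To see this, consider first the region $y<r/2$ of $\int F(\by)H(\br-\by)d\by$. There $H(\br-\by)=\tau(H)[D(\br)-\by\cdot\nabla D(\br)]+O(r^{-4}+y^2r^{-5})$. The linear term integrates to zero, which leaves $\tau(H)D(\br)\int F+O(r^{-4})$. The region $|\br-\by|<r/2$ gives the other term, and the rest of the plane contributes $O(r^{-4})$.

It is convenient to work at fixed chemical potential $\mu$. In a trap we use $\mathcal F_V=\mathcal E_V-\mu\int n$. In a uniform gas of density $n_0$ we have $W=0$ and $\mu=g_0n_0$, and we subtract the bulk value:
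\begin{equation}
\mathcal F_V[\psi]=\int\Big[\tfrac12|\nabla\psi|^2+Vn\Big]d\br+\tfrac12\big(n-n_0,U(n-n_0)\big),\qquad \psi-\sqrt{n_0}\in H^1 .
\end{equation}
Our first estimate uses the convexity of GP functionals in the density~\cite{lsy}, in the factorized form of Lassoued and Mironescu~\cite{lm}.

\medskip\noindent\textbf{Lemma 1.} \textit{Let $\psi_*>0$ be a $C^1$ trial state of finite energy whose residual
\[
h=-\frac{\nabla^2\psi_*}{2\psi_*}+W+V+Un_*-\mu
\]
is square integrable. Then for every $\psi$, with $\sigma=n-n_*$,}
\begin{equation}
\mathcal F_V[\psi]-\mathcal F_V[\psi_*]\geq(h,\sigma)+\tfrac12(\sigma,U\sigma)\geq-\frac{\|h\|^2}{2c}.
\label{stab}
\end{equation}

\noindent\textit{Proof.} If $\psi-\psi_*$ has compact support, one integration by parts gives
\begin{equation}
\mathcal F_V[\psi]-\mathcal F_V[\psi_*]=\tfrac12\int n_*|\nabla(\psi/\psi_*)|^2d\br+(h,\sigma)+\tfrac12(\sigma,U\sigma).
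\label{identity}
\end{equation}
Drop the first term, extend to all $\psi$ by continuity, and use Eq.~(\ref{positive}). $\square$
\medskip

In particular, a positive solution of the GP equation $h=0$ is the unique nonnegative minimizer of $\mathcal F_V$.

Such a solution exists in the uniform gas for every bounded integrable $V$. Writing $\rho=n-n_0$, we have
\[
\mathcal F_V\geq \tfrac12\|\nabla\psi\|^2+n_0v-\|V\|\|\rho\|+\tfrac c2\|\rho\|^2,\qquad |\psi-\sqrt{n_0}|\leq|\rho|/\sqrt{n_0}.
\]
Thus $\psi-\sqrt{n_0}$ stays bounded in $H^1$ along a minimizing sequence, and weak lower semicontinuity gives a minimizer. It obeys $\nabla^2\psi=2(V+U\rho)\psi$. The right side lies in $L^p$ for $2\leq p<\infty$, so $\psi-\sqrt{n_0}$, $\rho$ and $U\rho$ lie in the Sobolev spaces $W^{2,p}$. These functions and their gradients are therefore continuous and vanish at infinity. By Harnack's inequality $\psi$ is positive, and hence bounded away from zero.

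In a harmonic trap, a minimizer at fixed $N$ exists by compactness. Its GP equation places it in the domain of the oscillator Hamiltonian, hence in $H^2$. It too is bounded, positive and $C^1$.

For one impurity in the uniform gas we define
\begin{equation}
\Omega(n_0)=\min\mathcal F_V,\quad f=\frac{\psi}{\sqrt{n_0}},\quad \eta=f^2-1=\frac{\rho}{n_0},\quad
e=Vf^2+\tfrac12|\nabla f|^2+\eta\,U\rho .
\label{defs}
\end{equation}
These functions are even, by uniqueness. The function $e$ plays the role of a dressed impurity potential. The proof of Result 1 below shows, without using Lemma 2, that
\begin{equation}
|\rho|+|\nabla\rho|+|U\rho|\leq C\av{\br}^{-3}.
\label{decay}
\end{equation}

\medskip\noindent\textbf{Lemma 2.} \textit{Let $\psi_b$ be the ground state of a background gas, which may be uniform, trapped, or contain other impurities. Add the impurity at $\br_0$, and center $V,f,\eta,e$ there. Put $\delta n=n_b-n_0$ and
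\begin{equation}
X=\big\|\av{\br-\br_0}^{-3}\delta n\big\|+\big\|\av{\br-\br_0}^{-3}\nabla\ln\psi_b\big\| .
\end{equation}
The minimum of $\mathcal F$ then changes by
\begin{equation}
\Omega(n_0)+\int e\,\delta n\,d\br+O(X^2).
\label{implant}
\end{equation}
The trial state $\psi_bf$ attains this value within $O(X^2)$ and has $\|h\|\leq CX$. The constants do not depend on the background.}

\medskip\noindent\textit{Proof.} Apply Eq.~(\ref{identity}) to the functional without the new impurity, with $\psi_*=\psi_b$ and $\psi=\psi_bf$. This is justified by cutting off $f-1$ at large distance and removing the cutoff. After adding the impurity term, the trial energy exceeds the background energy by
\begin{equation}
\int n_b\big(\tfrac12|\nabla f|^2+Vf^2\big)+\tfrac12\big(n_b\eta,U(n_b\eta)\big)
=\Omega+\int e\,\delta n+\tfrac12\big(\eta\,\delta n,U(\eta\,\delta n)\big).
\label{trial}
\end{equation}
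The GP equations for $\psi_b$ and $f$ give the residual $h=U(\eta\,\delta n)-\nabla\ln\psi_b\cdot\nabla\ln f$. By Eq.~(\ref{decay}), both $\|h\|$ and $\|\eta\,\delta n\|$ are at most $CX$. Lemma 1 supplies the matching lower bound. $\square$

\section{Results}\label{results}

We first treat one and several impurities in the uniform gas. We then turn to the trap, where the self-energy is defined at fixed atom number as in Ref.~\cite{source}:
\begin{equation}
E_{self}=\min_{\int n=N}\mathcal E_V-\min_{\int n=N}\mathcal E_0 .
\end{equation}

\subsection{Uniform gas}

Let $G$ be the function with Fourier transform $[k^2/(4n_0)+U(\bk)]^{-1}$. Linear response gives $\rho\approx-G*V$~\cite{bourgeois}. This becomes exact when $V$ is replaced by $e$.

\medskip\noindent\textbf{Result 1.} \textit{For every $n_0>0$ we have $\rho=-G*e$. The excess atom number $\Delta N=\int\rho$ is finite, and}
\begin{equation}
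n(\br)-n_0=-\frac{Q}{g_0}D(\br)+O(r^{-4}),\qquad Q=\beta+\Delta N .
\label{tail}
\end{equation}
\textit{Moreover,}
\begin{equation}
-g_0\Delta N=\int e=\frac{d\Omega}{dn_0},\qquad v-\frac{\|V\|^2}{2cn_0}\leq-g_0\Delta N\leq v .
\label{DN}
\end{equation}

The relation $\Delta N=-d\Omega/d\mu$ contained in Eq.~(\ref{DN}) is the thermodynamic one of Ref.~\cite{massignan}.

\medskip\noindent\textit{Proof.} Insert $\nabla^2f=2(V+U\rho)f$ into $\nabla^2\eta=2f\nabla^2f+2|\nabla f|^2$. This gives $-\nabla^2\rho/(4n_0)+U\rho=-e$, so $\rho=-G*e$.

To estimate $G$, split its transform smoothly into shells $k\sim2^i$. If a symbol has $j$th derivatives $O(k^{m-j})$, integration by parts bounds the contribution of one shell by $C2^{i(m+2)}(1+2^ir)^{-6}$. The symbol $G(\bk)-1/g_0+s(\bk)/g_0^2$ has this property with $m=2$. Summing over the shells gives
\[
G=-D/g_0^2+O(r^{-4}),\qquad \nabla G=O(r^{-4})\qquad(r\geq1).
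\]
For $r\leq1$ we apply the bound to $G(\bk)$ itself, with $m=0$ for $k\leq1$ and $m=-2$ for $k\geq1$. Altogether $\Gamma=|G|+|\nabla G|\leq Cr^{-1}\av{\br}^{-2}$. Thus $\Gamma$ is integrable and $\Gamma*\av{\br}^{-3}\leq C_\Gamma\av{\br}^{-3}$. Also $\int G=1/g_0$ and $\tau(G)=-1/g_0^2$.

The function $Y=|\rho|+|\nabla\rho|$ is bounded. Since $U\rho$ and $\nabla\rho$ vanish at infinity, Eq.~(\ref{defs}) gives $|e|\leq C_\nu\av{\br}^{-3}+\nu Y$ for every $\nu>0$. Hence
\[
Y\leq C_\nu C_\Gamma\av{\br}^{-3}+\nu\,\Gamma*Y .
\]
Choose $\nu$ so that $\nu C_\Gamma<1$ and $\nu\int\Gamma<1$, and iterate. The resulting geometric series gives $Y\leq C\av{\br}^{-3}$. Equation~(\ref{P}) gives the same bound for $U\rho$, which proves Eq.~(\ref{decay}).

It follows that $e=V+O(\av{\br}^{-6})$, so $\tau(e)=\beta$. Integrating $\rho=-G*e$ gives $\int e=-g_0\Delta N$. Equation~(\ref{conv}) then gives $\tau(\rho)=-\beta/g_0+\int e/g_0^2=-Q/g_0$.

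Lemma 2 with a constant $\delta n$ shows that $d\Omega/dn_0=\int e$. Finally, Eq.~(\ref{defs}) gives $n_0\int e=\Omega+\frac12(\rho,U\rho)$. This is at least $\Omega\geq n_0v-\|V\|^2/(2c)$. It is at most $\mathcal F_V[\sqrt{n_0}]=n_0v$, by Eq.~(\ref{stab}) with $\psi_*$ the ground state. $\square$
\medskip

The disturbance therefore does not heal exponentially when $Q\neq0$. The impurity core enters the amplitude of the tail only through $\Delta N$.

\subsection{Several impurities}

Place a fixed number of impurities $V_j$ in the uniform gas, at positions $\br_j$ whose smallest separation is $d$. Their interaction energy, including the direct dipolar term, is
\[
E_{int}=\min\mathcal F_{\sum_jV_j}-\sum_j\Omega_j+\sum_{i<j}\beta_i\beta_jD(\br_{ij}),\qquad \br_{ij}=\br_i-\br_j .
\]

\medskip\noindent\textbf{Result 2.} \textit{As $d\to\infty$,}
\begin{align}
E_{int}&=\sum_{i<j}\big[\beta_i\beta_jD-e_i*G*e_j\big](\br_{ij})+O(d^{-6})\label{pair1}\\
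&=\sum_{i<j}Q_iQ_jD(\br_{ij})+O(d^{-4}).\label{pair2}
\end{align}

\noindent\textit{Proof.} Take the trial state $\sqrt{n_0}\prod_jf_j$, with each factor centered at its impurity. Its residual is
\[
h=n_0U\Big[\prod_j(1+\eta_j)-1-\sum_j\eta_j\Big]-\sum_{i<j}\nabla\ln f_i\cdot\nabla\ln f_j .
\]
Since $\|\av{\br-\br_i}^{-3}\av{\br-\br_j}^{-3}\|=O(d^{-3})$, we have $\|h\|=O(d^{-3})$. By Lemma 1 the trial energy is correct to $O(d^{-6})$.

Expand the trial energy using $f_j^2=1+\eta_j$, and group the terms by the impurity labels they contain. Terms with one label sum to $\sum_j\Omega_j$. Terms with exactly the labels $i,j$ sum to $(e_j*\rho_i)(\br_{ij})+O(d^{-6})$, by Eq.~(\ref{trial}).

Terms with three or more labels are of two kinds. In the first, $U$ stands between two products of at least two $\eta$'s each, and the Cauchy-Schwarz inequality gives $O(d^{-6})$. In all others, Eq.~(\ref{decay}) bounds the integrand by three weights $\av{\br-\br_j}^{-3}$ with distinct centers. At every point two of these weights are $O(d^{-3})$, so the integral is again $O(d^{-6})$. This proves Eq.~(\ref{pair1}).

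By Eq.~(\ref{conv}) and Result 1, $\tau(e_j*\rho_i)=\beta_j\Delta N_i+Q_i\Delta N_j$. Adding $\beta_i\beta_j$ gives $Q_iQ_j$. $\square$
\medskip

For identical impurities the medium multiplies $D$ by $Q^2$, so it cannot reverse the sign of the $1/r^3$ interaction at any coupling. For unlike impurities it does reverse the sign when $Q_1Q_2<0$. Even impurities without a dipole moment interact as $\Delta N_1\Delta N_2D$.

\subsection{Anisotropic trap}

Let $W=\frac12(\omega_1^2r_1^2+\omega_2^2r_2^2)$. The Thomas-Fermi profile for the coupling $g_0$ is
\begin{equation}
n_T=n_c\max(p,0),\qquad p=1-\frac{r_1^2}{R_1^2}-\frac{r_2^2}{R_2^2},\qquad R_1=R\sqrt\lambda,\quad R_2=\frac{R}{\sqrt\lambda},
\end{equation}
where
\begin{equation}
\lambda=\frac{\omega_2}{\omega_1},\qquad n_c=\Big(\frac{N\omega_1\omega_2}{\pi g_0}\Big)^{1/2},\qquad R=\Big(\frac{4g_0N}{\pi\omega_1\omega_2}\Big)^{1/4}.
\end{equation}
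The deformation of Ref.~\cite{source} varies $\varepsilon=\lambda^{-1}-\lambda$ at fixed $\omega_1\omega_2$. It leaves $n_c$ and $R$ unchanged. The nonlocal dipolar field of this profile,
\begin{equation}
\Phi(\br)=\tfrac12\int D(\by)\big[n_T(\br+\by)+n_T(\br-\by)-2n_T(\br)\big]d\by ,
\label{Phi}
\end{equation}
is of order $n_c/R$ inside the cloud.

\medskip\noindent\textbf{Result 3.} \textit{Place the impurity at $\br_0$ with $p(\br_0)>0$. Keep $V$, $\lambda$ and $\br_0/R$ fixed, and put $n_0=n_T(\br_0)$.}

\textit{(a) As $R\to\infty$ at fixed $n_c$, for every $t<2$,}
\begin{equation}
E_{self}=\Omega(n_0)+Q\,\Phi(\br_0)-\frac{4}{3\pi}\Delta N\,\Phi(0)+O(R^{-t}),
\label{main}
\end{equation}
\textit{where $Q$ and $\Delta N$ are those of the uniform gas at density $n_0$.}

\textit{(b) As $N\to\infty$ in a fixed trap, for every $\nu>0$,}
\begin{equation}
E_{self}=n_0v+\Big(\beta-\frac{v}{g_0}\Big)\Phi(\br_0)+\frac{4}{3\pi}\frac{v}{g_0}\Phi(0)+O(N^{\nu}).
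\label{largeN}
\end{equation}
\textit{Here $n_0\propto N^{1/2}$ and $\Phi\propto N^{1/4}$.}

\textit{(c) The field at the center is $\Phi(0)=C_{dd}n_cS/R$, with}
\begin{equation}
S=A(\lambda)\sin^2\alpha-\big[A(\lambda)+A(1/\lambda)\big]\cos^2\alpha,\quad
A(\lambda)=\frac{2}{\pi\sqrt\lambda}\int_0^{\pi/2}\!\frac{\cos^2\phi\,d\phi}{\sqrt{\cos^2\phi+\lambda^2\sin^2\phi}} .
\label{shape}
\end{equation}
\textit{For a central impurity, Eq.~(\ref{main}) therefore reads}
\begin{equation}
E_{self}=\Omega(n_c)+Z\,\frac{C_{dd}n_c}{R}\,S+O(R^{-t}),\qquad Z=\beta+\Big(1-\frac{4}{3\pi}\Big)\Delta N .
\label{center}
\end{equation}

\noindent\textit{Proof.} Steps 1--5 concern the trapped ground state $\psi_b$ without the impurity. In these steps we divide densities, $N$, $W$ and $\mu$ by $n_c$, and total energies by $n_c^2$. This sets $n_c=1$, $W=g_0(1-p)$ and $N=\pi R^2/2$. The kinetic energy becomes $T=\frac\kappa2\|\nabla\psi\|^2$, where $\kappa$ is the inverse of the original $n_c$. All estimates are uniform for bounded $\kappa$, so they cover both (a) and (b).

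\medskip\noindent\textit{Step 1: Thomas-Fermi integrals.} The transform of $n_T$ is $4\pi R^2J_2(q)/q^2$, with $\mathbf q=(R_1k_1,R_2k_2)$. Averaging over the direction of $\mathbf q$ gives
\[
\bar s=\frac1{2\pi}\int_0^{2\pi}s\Big(\frac{\cos\phi}{R_1},\frac{\sin\phi}{R_2}\Big)d\phi=\frac{C_{dd}S}{2R}.
\]
Since $s$ is homogeneous of degree one, Eq.~(\ref{D}) and two standard Bessel integrals yield
\begin{equation}
\Phi(0)=2\bar s\int_0^\infty\! J_2\,dq=2\bar s,\qquad
I_1\equiv\tfrac12(n_T,s\,n_T)=4\pi R^2\bar s\int_0^\infty\!\frac{J_2^2}{q^2}\,dq=\frac{16}{15}R^2\bar s .
\label{bessel}
\end{equation}
The first integral is taken with a Gaussian convergence factor. This is legitimate because $n_T$ is bounded and is smooth near the origin. Part (c) follows.

\medskip\noindent\textit{Step 2: energy and chemical potential.} Let $\mathcal E_T=\int Wn_T+\frac12(n_T,Un_T)$. For any normalized density $n=n_T+\sigma$,
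\[
\mathcal E_0=\mathcal E_T+T+\int\max(W-g_0,0)\,n+(Pn_T,\sigma)+\tfrac12(\sigma,U\sigma).
\]
We have $\|Pn_T\|\leq C\|\nabla n_T\|=O(1)$, so $\mathcal E_0\geq\mathcal E_T+T+\frac c4\|\sigma\|^2-C$.

As a trial density take $p^2/(p+1/R)$ where $p>0$ and zero elsewhere. It differs from $n_T$ by at most $1/R$, so after normalization $\|\sigma\|=O(1)$. Its kinetic energy is at most $C\int_0^1dp/(p+1/R)=O(\ln R)$. The ground state therefore satisfies
\begin{equation}
T+\|n_b-n_T\|^2+|\mathcal E_0-\mathcal E_T|=O(\ln R).
\label{global}
\end{equation}

Put $I=\frac12(n_b,Un_b)$ and $I'=\frac12(n_b,(\bk\cdot\nabla_{\bk}U)n_b)$. Stationarity under norm-preserving dilations gives the virial identity $\int Wn_b=T+I+I'/2$. The GP equation gives $\mu N=T+\int Wn_b+2I$. Together they imply
\[
\mu N=\tfrac32\mathcal E_0-T-\tfrac14I' .
\]
Both $U-g_0$ and $\bk\cdot\nabla_{\bk}U$ are bounded by $C\min(k,1)$, and both differ from $s$ by at most $Ck^2$. Hence $\mathcal E_T=\frac23g_0N+I_1+O(1)$ and, by Eq.~(\ref{global}), $I'=I_1+O(\ln R)$. Using Eq.~(\ref{bessel}),
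\begin{equation}
\mu=g_0+\frac{5I_1}{4N}+O\Big(\frac{\ln R}{R^2}\Big)=g_0+\frac4{3\pi}\Phi(0)+O\Big(\frac{\ln R}{R^2}\Big).
\label{mu}
\end{equation}

\medskip\noindent\textit{Step 3: a corrected profile.} Let $B_j$ be the disk of radius $jbR$ about $\br_0$. The constant $b>0$ is chosen so that $p\geq p(\br_0)/2$ on $B_4$. All cutoff functions below are smooth, take values in $[0,1]$, and vary on the scale $R$.

We need an elementary bound. Suppose $|H(\by)|\leq Cy^{-3}$ and $|F|\leq M$, and that the second derivatives of $F$ are at most $M/R^2$ within a distance of order $R$ from $\br$. Then
\begin{equation}
\Big|\int H(\by)[F(\br+\by)+F(\br-\by)-2F(\br)]d\by\Big|\leq CM\int\frac{\min(y^2/R^2,1)}{y^3}d\by\leq\frac{CM}{R}.
\label{second}
\end{equation}
It follows that $|\nabla^jPn_T|\leq CR^{-1-j}$ on $B_3$. To check this, split $n_T$ into a smooth part supported in $B_4$ and a part vanishing on $B_{7/2}$. Apply Eq.~(\ref{second}) to the derivatives of the first part. For the second part let the derivatives act on $K$.

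Let the cutoff $\tilde\theta$ equal one on $B_2$ and be supported in $B_3$. Define
\begin{equation}
n_a=n_T+\gamma,\qquad \gamma=\tilde\theta\,(\mu-g_0-Pn_T)/g_0 .
\end{equation}
Then $|\nabla^j\gamma|\leq CR^{-1-j}$, so $\|\gamma\|=O(1)$ and $P\gamma=O(R^{-2})$. For large $R$ we have $n_a\geq p(\br_0)/4$ on $B_2$. There the residual of $\psi_a=\sqrt{n_a}$ is
\begin{equation}
h_a=-\frac{\kappa\nabla^2\psi_a}{2\psi_a}+W+Un_a-\mu=-\frac{\kappa\nabla^2\psi_a}{2\psi_a}+P\gamma=O(R^{-2}).
\label{ha}
\end{equation}
From now on $\sigma=n_b-n_a$. Equation~(\ref{global}) gives $\|\sigma\|=O(\sqrt{\ln R})$. We next show that very little of this error lies near $\br_0$.

\medskip\noindent\textit{Step 4: a local error bound.} Fix $1<t<2$ and put $\chi=\av{(\br-\br_0)/L}^{-t}$. We claim that, as an operator on $L^2$,
\begin{equation}
\|\chi U\chi^{-1}-U\|\leq C(\ln L)/L\qquad(L\geq2).
\label{comm}
\end{equation}
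By Eq.~(\ref{P}), the kernel of this operator is $K(\br-\br')[\chi(\br)/\chi(\br')-1]$. For $|\br-\br'|\leq L$ the bracket is at most $C|\br-\br'|/L$ in magnitude, and Young's inequality gives the bound $C(\ln L)/L$. In the variable $\bx=(\br-\br_0)/L$, the rest of the kernel is at most
\[
CL^{-1}\av{\bx-\bx'}^{-3}\big(1+\av{\bx'}^t\av{\bx}^{-t}\big).
\]
Where $x'\leq2x$, Young's inequality gives $C/L$. Where $x'>2x$, the kernel is at most $CL^{-1}\av{\bx'}^{t-3}\av{\bx}^{-t}$. Its Hilbert-Schmidt norm is at most $C/L$ because $1<t<2$. This proves Eq.~(\ref{comm}).

Let $u=\ln(\psi_b/\psi_a)$ on $B_2$. Subtracting Eq.~(\ref{ha}) from the GP equation gives
\[
-\frac{\kappa}{2}\,\frac{\nabla\cdot(\psi_a\psi_b\nabla u)}{\psi_a\psi_b}+U\sigma=-h_a .
\]
Let the cutoff $\theta$ equal one on $B_1$ and be supported in $B_2$, and put $\xi=\chi\theta$. Multiply by $\xi^2\sigma$ and integrate. This is a weighted form of the Brezis-Oswald argument~\cite{bo}. Since $\sigma=2\psi_a\psi_b\sinh u$ and $n_a+n_b=2\psi_a\psi_b\cosh u$, we find
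\begin{equation}
\frac\kappa2\int\big[\xi^2(n_a+n_b)|\nabla u|^2+2\xi\sigma\nabla\xi\cdot\nabla u\big]+(\xi^2\sigma,U\sigma)=-(\xi^2\sigma,h_a).
\label{weighted}
\end{equation}
The first term is at least
\[
\frac\kappa4\int\xi^2n_a|\nabla u|^2-\kappa\int\frac{\sigma^2|\nabla\xi|^2}{n_a},
\]
and $|\nabla\xi|\leq C\chi/L$ for $R\geq L$. Fix $L$, independently of $R$, so large that the subtracted term is at most $\frac c4\|\chi\sigma\|^2$ and the norm in Eq.~(\ref{comm}) is at most $c/4$. Since $(1-\theta^2)\chi\leq CR^{-t}$, the second term of Eq.~(\ref{weighted}) obeys
\[
(\xi^2\sigma,U\sigma)=(\chi\sigma,\chi U\sigma)-\big((1-\theta^2)\chi\sigma,\chi U\sigma\big)\geq\frac{3c}{4}\|\chi\sigma\|^2-CR^{-t}\|\sigma\|\|\chi\sigma\| .
\]
The right side of Eq.~(\ref{weighted}) is at most $CR^{-2}\|\chi\sigma\|$, because $\chi\in L^2$. Collecting terms gives
\begin{equation}
\|\chi\sigma\|+\sqrt\kappa\,\|\xi\nabla u\|\leq CR^{-t}\sqrt{\ln R}.
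\label{local}
\end{equation}

\medskip\noindent\textit{Step 5: the density felt by the impurity.} Let $F$ be bounded with a dipolar tail. We integrate $F(\br-\br_0)$ against the three parts of $n_b-n_0=(n_T-n_0)+\gamma+\sigma$.

For the first part, symmetrize in $\by=\br-\br_0$. The bracket in Eq.~(\ref{Phi}) is $O(\min(y^2/R^2,1))$, and $|F-\tau(F)D|\leq Cy^{-3}\av{\by}^{-1}$. This part therefore gives $\tau(F)\Phi(\br_0)+O(R^{-2}\ln R)$. The same argument with $K$ in place of $F$ shows that $Pn_T(\br_0)=\Phi(\br_0)+O(R^{-2}\ln R)$.

The second part gives $\gamma(\br_0)\int F+O(R^{-2})$, by Eq.~(\ref{second}). The third is at most $C\|\chi\sigma\|$, because $F(\br-\br_0)/\chi$ is square integrable for $t<2$. Since $t<2$ is arbitrary, the logarithms can be absorbed. Inserting Eq.~(\ref{mu}) and restoring $n_c$, we obtain
\begin{equation}
\int F(\br-\br_0)(n_b-n_0)\,d\br=\tau(F)\Phi(\br_0)+\frac{\int F}{g_0}\Big[\frac{4}{3\pi}\Phi(0)-\Phi(\br_0)\Big]+O(n_cR^{-t}).
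\label{felt}
\end{equation}

\medskip\noindent\textit{Step 6: adding the impurity.} In the presence of the impurity, the trial state $\psi_b$ has the correct norm and has residual $V$. Lemma 1 gives
\[
-\frac{\|V\|^2}{2c}\leq E_{self}-\int V(\br-\br_0)\,n_b\,d\br\leq0 .
\]
In a fixed trap $n_c\propto R^2\propto N^{1/2}$, so Eq.~(\ref{felt}) with $F=V$ proves (b).

For (a) we use Lemma 2, and first show that $X=O(1/R)$. Its first term has this size by $|n_T-n_0|\leq C|\br-\br_0|/R$, $\gamma=O(1/R)$ and Eq.~(\ref{local}). On $B_1$, so does its second term, by $\nabla\ln\psi_a=O(1/R)$ and Eq.~(\ref{local}) at fixed $\kappa$.

For the exterior, let $\zeta$ be $\av{\br-\br_0}^{-3}$ times a cutoff that vanishes on $B_{1/2}$ and equals one outside $B_1$. The GP equation reads $\nabla^2\ln\psi_b+|\nabla\ln\psi_b|^2=2(W+Un_b-\mu)$. Multiply by $\zeta^2$ and integrate by parts, with a cutoff at infinity that is then removed. Since $\|Un_b\|=O(R)$, this gives
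\[
\int\zeta^2|\nabla\ln\psi_b|^2\leq4\int\zeta^2|W+Un_b-\mu|+4\int|\nabla\zeta|^2=O(R^{-4}).
\]
Hence $X=O(1/R)$.

Now use Eq.~(\ref{felt}) with $F=e$, for which $\tau(e)=\beta$ and $\int e=-g_0\Delta N$. Lemma 2 shows that the change of $\min\mathcal F$, at the chemical potential of $\psi_b$, equals the right side of Eq.~(\ref{main}). This change is a lower bound for $E_{self}$.

For the upper bound we normalize $\psi_*=\psi_bf$. Its atom number exceeds $N$ by $\int n_b\eta$, which is $O(\sqrt{\ln R})$ by Eq.~(\ref{global}). Its density must therefore be multiplied by $1+\nu_R$ with $\nu_R=O(R^{-2}\sqrt{\ln R})$. This changes $\mathcal F_V$ by
\[
\nu_R(h,n_*)+\tfrac12\nu_R^2(n_*,Un_*)=O(R^{-2}\ln R),
\]
since $\|h\|=O(1/R)$ and $\|n_*\|=O(R)$. This proves (a). $\square$
\medskip

Part (b) shows that the apparently linear growth with $N$ seen in Ref.~\cite{source} cannot persist. In part (a), the impurity enters only through $\beta$, $\Omega$ and $d\Omega/dn_0$. The energy $\Omega(n_0)$ of the uniform gas thus determines the self-energy through order $1/R$ for every aspect ratio and every interior position.

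\subsection{$xy$-plane}

For $\alpha=0$ the density tail is isotropic:
\begin{equation}
n-n_0=-\frac{3a_{dd}}{\sqrt{8\pi}\,(a+2a_{dd})}\,\frac{Q}{r^3}+O(r^{-4}).
\end{equation}
In Eq.~(\ref{shape}), $A(\lambda)+A(1/\lambda)=\mathcal P/(2\pi R)$, where $\mathcal P$ is the perimeter of the Thomas-Fermi ellipse. The self-energy of a central impurity is
\begin{equation}
E_{self}=\Omega(n_c)-Z\,\frac{C_{dd}n_c}{R}\,\frac{\mathcal P}{2\pi R}+O(R^{-t}),\qquad
\frac{\mathcal P}{2\pi R}=1+\frac{3\varepsilon^2}{64}+O(\varepsilon^4).
\end{equation}
Any deformation at fixed area increases the perimeter. In a large cloud it therefore lowers the self-energy if $Z>0$ and raises it if $Z<0$. The independence of deformation reported in Ref.~\cite{source} is thus not exact. The effect is of second order in $\varepsilon$ and has a small coefficient, which may explain why it was not seen.

\subsection{$xz$-plane}

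For $\alpha=\pi/2$, with $\theta_d$ the angle between $\br$ and the field,
\begin{equation}
n-n_0=-\frac{3a_{dd}}{\sqrt{8\pi}\,(a-a_{dd})}\,\frac{Q\,(1-3\cos^2\theta_d)}{r^3}+O(r^{-4}).
\end{equation}
For the dysprosium values $a=150a_0$ and $a_{dd}=130a_0$ of Ref.~\cite{source}, the prefactor is $(a+2a_{dd})/(a-a_{dd})=20.5$ times larger than in the $xy$-plane. The self-energy of a central impurity is
\begin{equation}
E_{self}=\Omega(n_c)+Z\,\frac{C_{dd}n_c}{R}\,A(\lambda)+O(R^{-t}),\qquad A=\frac12+\frac{3\varepsilon}{16}+O(\varepsilon^2).
\end{equation}
By Eq.~(\ref{shape}), $A$ is strictly decreasing in $\lambda$. Compare two fixed aspect ratios at large $R$. The cloud that is longer along the field has the lower self-energy if $Z>0$, and the higher one if $Z<0$.

Equation~(\ref{DN}) gives a sufficient condition for each case. If $\beta>0$ and $v\leq0$, then $\Delta N\geq0$ and $Z>0$ at every coupling and density. This covers the potential $\beta D$ cut off inside a disk, because the angular average of $D$ is negative. It accounts for the trend found in Ref.~\cite{source}. The trend is reversed whenever
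\begin{equation}
v-\frac{\|V\|^2}{2cn_c}>\frac{g_0\beta}{1-4/(3\pi)} .
\end{equation}
This condition is met at high enough density once the impurity has a sufficiently repulsive core.

\section{Conclusion}\label{conclusion}

We have shown that the long-distance properties of a static impurity in a quasi-2D dipolar condensate are fixed, at any coupling, by its bare moment $\beta$ and the number $\Delta N$ of atoms that dress it. The sum $\beta+\Delta N$ sets the density tail and the interaction between impurities. The combination $\beta+[1-4/(3\pi)]\Delta N$ sets the response of the self-energy to the shape of the trap. The two differ because deforming the trap at fixed $N$ also shifts the chemical potential.

These are asymptotic statements within GP theory, for bounded impurity potentials and $a>a_{dd}$. The constants in the error terms depend on the impurity and on the gas parameters. We have not evaluated them, so we do not claim quantitative accuracy for the clouds of 2000 atoms in Ref.~\cite{source}. The function $\Omega(n_0)$ depends on the impurity core and must still be computed or measured. Natural next problems are the time dependence of the screening after the impurity is inserted, and the regime $a<a_{dd}$, where Eq.~(\ref{positive}) fails and the impurity can couple to a soft roton.

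\end{document}
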